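\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Es}{\mathbb E_*}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharp tails and a Gumbel limit for the recentered maximum of log-correlated Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Gaussian fields on the unit cube whose covariance is logarithmic up to a bounded error. Under the hypotheses of Acosta's tightness theorem alone, we find the exact asymptotics of the right tail of the maximum in the whole sublinear range, and we prove a Gaussian bound on the left tail. We also show that the maximum, recentered by the logarithm of an explicit critical partition function, converges to the Gumbel law. When the covariances converge in measure, we identify the random shift in terms of critical Gaussian multiplicative chaos.
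\end{abstract}

\section{Introduction}

\subsection*{Main result}

Fix $d\ge1$. For each small $\epsilon>0$, let $(Y_\epsilon^x:x\in[0,1]^d)$ be a continuous centered Gaussian field. Assume that there is a constant $C_Y$ such that
\begin{gather}
\left|\Cov(Y_\epsilon^x,Y_\epsilon^y)+\log\max\{\epsilon,\|x-y\|\}\right|\le C_Y\quad\text{for all }x,y,\label{h1}\\
\E\left[(Y_\epsilon^x-Y_\epsilon^y)^2\right]\le C_Y\epsilon^{-1}\|x-y\|\quad\text{if }\|x-y\|\le\epsilon.\label{h2}
\end{gather}
Write $M_\epsilon(B)=\sup_{x\in B}Y_\epsilon^x$, $M_\epsilon=M_\epsilon([0,1]^d)$, and
\[
T=\log(1/\epsilon),\qquad\gamma=\sqrt{2d},\qquad m_T=\gamma T-\frac{3}{2\gamma}\log T.
\]
Acosta \cite{a} proved that $\P(|M_\epsilon-m_T|\ge\lambda)\le Ce^{-c\lambda}$. The hypotheses allow an arbitrary bounded error at every scale, so $M_\epsilon-m_T$ need not converge in law. We show that they nevertheless determine the form of its distribution.

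Let $L$ be a large power of two and put $\ell=\log L$. Partition the cube into the dyadic boxes $B$ whose side lies in $(L\epsilon/2,L\epsilon]$, and set
\[
\Sigma_{\epsilon,L}=\frac{\sqrt\ell}{\gamma}\sum_Be^{\gamma(M_\epsilon(B)-\gamma T)},\qquad
Z_{\epsilon,L}=\sqrt{\frac{\pi T}2}\,\Sigma_{\epsilon,L},\qquad
a_\epsilon=\frac{\E e^{\gamma(M_\epsilon-m_T)}}{\gamma T}.
\]

\begin{thm}\label{main}
Assume \eqref{h1} and \eqref{h2}. The following hold for small $\epsilon$, with constants $0<c,C<\infty$ that depend only on $C_Y$ and $d$.

\textup{(i)} For $\lambda\ge1$ we have $\P(M_\epsilon>m_T+\lambda)\le C\lambda e^{-\gamma\lambda}$. The ratio
\begin{equation}\label{ratio}
\frac{\P(M_\epsilon>m_T+\lambda)}{\lambda\exp\left(-\lambda m_T/T-\lambda^2/(2T)\right)}
\end{equation}
lies in $[c,C]$ for $1\le\lambda\le T/2$. It equals $a_\epsilon+o(1)$ as $\lambda\to\infty$ and $\lambda/T\to0$. Moreover, $\lim_{L\to\infty}\limsup_{\epsilon\to0}|a_\epsilon-\E\Sigma_{\epsilon,L}|=0$.

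\textup{(ii)} For all $\lambda\ge0$ we have $\P(M_\epsilon\le m_T-\lambda)\le Ce^{-c\lambda^2}$.

\textup{(iii)} Let $\epsilon\to0$ and then $L\to\infty$. Then $\log Z_{\epsilon,L}$ is tight, and
\[
\gamma(M_\epsilon-m_T)-\log Z_{\epsilon,L}
\]
converges in law to a standard Gumbel variable. In every joint limit point these two variables are independent. In particular,
\begin{equation}\label{law}
\lim_{L\to\infty}\limsup_{\epsilon\to0}\,\sup_{\lambda\in\mathbb R}\left|\P(M_\epsilon\le m_T+\lambda)-\E\exp\left(-e^{-\gamma\lambda}Z_{\epsilon,L}\right)\right|=0.
\end{equation}
\end{thm}

The first two parts are optimal in the following sense. Add to the field a single independent centered Gaussian variable of variance $\sigma^2$. The left tail is then at least $ce^{-C\lambda^2}$. Also, $a_\epsilon$ is multiplied by $e^{\gamma^2\sigma^2/2}$. By the two-sided bound in (i), the tail at $\lambda=sT$, $0<s<1/2$, is asymptotically multiplied by at least $ce^{(\gamma+s)^2\sigma^2/2}$. So the asymptotic formula fails in general for $\lambda$ of order $T$.

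The shift $Z_{\epsilon,L}$ is a critical multiplicative chaos built from local maxima. To compare it with the usual chaos, define
\[
\mu_\epsilon(dx)=\sqrt{\frac{\pi T}2}\,e^{\gamma Y_\epsilon^x-d\Var Y_\epsilon^x}\,dx,\qquad
\rho_{\epsilon,L}(x)=\frac{\sqrt\ell}{\gamma|B|}\,\E e^{\gamma(M_\epsilon(B)-\gamma T)}\quad(x\in B).
\]
The function $\rho_{\epsilon,L}$ is deterministic, and it lies in $[c,C]$ for large $L$ and small $\epsilon$.

\begin{thm}\label{chaos}
Assume in addition that $\Cov(Y_\epsilon^x,Y_\epsilon^y)\to K(x,y)$ in Lebesgue measure. Then $\mu_\epsilon$ converges in law to an almost surely nonzero random measure $\mu_K$, whose law depends only on $K$. For each large $L$, we have $Z_{\epsilon,L}-\mu_\epsilon(\rho_{\epsilon,L})\to0$ in probability. Furthermore, \eqref{law} holds with $\mu_K(\rho_{\epsilon,L})$ in place of $Z_{\epsilon,L}$.
\end{thm}

The proof replaces the intermediate scales of the field by a modified branching random walk (MBRW). Section 2.1 introduces the fields involved. In Section 2.2, Gaussian interpolation shows that the replacement barely changes the joint law of $M_\epsilon$ and $Z_{\epsilon,L}$. Sections 2.3 and 2.4 treat the tails. Section 2.5 proves the limit law. Its main new ingredient is a regularity lemma, which extracts a coarse field from a covariance that has no continuity at large distances. Theorem \ref{chaos} is proved in Section 3, and the moment estimates for the MBRW are in the Appendix.

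Constants $c,C$ may change between lines. So may $\omega$, which denotes a bounded, continuous, nondecreasing function on $[0,\infty]$ with $\omega(0)=0$. We always take $T$ and $L$ larger than a suitable constant. We write $\phi(x)=1-e^{-x}$ and $\Es[\Phi]=\E[\min\{1,\Phi\}]$. Slepian's lemma, Dudley's bound and Gaussian concentration are used as in \cite{at}.

\subsection*{Related work}

The MBRW was introduced by Bramson and Zeitouni \cite{bz}. Convergence to a randomly shifted Gumbel law was proved for the planar discrete Gaussian free field in \cite{bdz}, and for $\star$-scale invariant fields in \cite{m}. For the extremal process, see \cite{bl}.

The closest work is that of Ding, Roy and Zeitouni \cite{drz}. For lattice fields with a bounded covariance error, they show that the right tail has order $\lambda e^{-\gamma\lambda}$ for $1\le\lambda\le\sqrt T$, and they bound the left tail exponentially. They prove convergence in law assuming also that the covariance converges at both microscopic and macroscopic distances. Schweiger and Zeitouni \cite{sz} allow local defects, still with assumptions at both ends of the range of scales. Ganguly and Nam \cite{gn} drop these assumptions. They prove Poisson--Dirichlet statistics and show that subsequential limits of the extremal process are Cox processes. Thus the shifted Gumbel form of subsequential limits is essentially known on the lattice. What Theorem \ref{main}(iii) adds is the identification of the shift as a function of the field, with an explicit constant. Those three papers also let the covariance degenerate at the boundary of the box, which \eqref{h1} excludes.

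Exact moderate deviations were obtained for branching Brownian motion in \cite{ch}, and for branching random walks up to distance $O(\sqrt T)$ in \cite{cl}. For the discrete free field, finer left tail estimates are in \cite{flw}. Critical chaos was constructed in \cite{drsv} for $\star$-scale invariant kernels. It was extended in \cite{js,jsw,l} to other approximations and to kernels $-\log\|x-y\|+g(x,y)$ with sufficiently regular $g$. In Theorem \ref{chaos}, $g$ is only bounded and measurable, but the convergence of $\mu_\epsilon$ is only in law. Convergence of covariances in measure is the hypothesis used by Shamov \cite{s} below criticality.

Several ideas below are borrowed. The splitting into coarse, intermediate and local fields, and the truncated moment method, follow \cite{bdz,drz}. The interpolation is Kahane's \cite{k}, and its use at criticality is close to \cite{js}. That homogeneous functionals see only the increments of a field is familiar from \cite{ksh}. Estimates like Lemma \ref{bridge} go back to \cite{br}. The recursion for the left tail resembles one in \cite{ds}. The regularity lemma combines a variant of the Welch bound \cite{w} with weak regularity in the sense of \cite{fk}.

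\section{Comparison to the MBRW}

\subsection{Auxiliary fields}

Replace $\epsilon$ by the power of two in $(\epsilon/2,\epsilon]$, keeping the same field. The hypotheses survive with a larger constant, and the boxes do not change. The measure $\mu_\epsilon$, and the products of $e^{\gamma m_T}$ with $a_\epsilon$, $\Sigma_{\epsilon,L}$, $Z_{\epsilon,L}$ and $\rho_{\epsilon,L}$, change by factors $1+o(1)$. So we assume that $\epsilon$ is a power of two, and we often omit it from the notation.

We work on $[0,1)^d$ with the supremum norm $|\cdot|$, and put
\[
r=r(x,y)=-\log\max\{\epsilon,|x-y|\},\qquad V_T=e^{-T}\mathbb Z^d\cap[0,1)^d.
\]
An \emph{$L$-box} is a half-open dyadic box of side $L\epsilon$, and a \emph{cell} is a $1$-box. The lower corner of a box $B$ is $c_B$, and cells are identified with their corners $v\in V_T$. For a power of two $\delta<1$, let $B^\delta=c_B+(1-\delta)(B-c_B)$.

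\subsubsection*{Admissible fields}

A Gaussian field $Y$ on a union $D$ of cells is \emph{$A$-admissible of depth $T$} if its mean is at most $A$, if $|\Cov(Y^x,Y^y)-r(x,y)|\le A$, and if on each cell it is uniformly continuous and satisfies $\Var(Y^x-Y^y)\le A|x-y|/\epsilon$.

We define $M$, $\Sigma_L$ and $Z_L$ as before, and put $\M=e^{\gamma(M-m_T)}$. An argument, as in $Z_L(E)$, means that the field is restricted to $E$. For $\beta\ge\beta_0:=\gamma+2$, let
\[
w_v=e^{\beta(M(v)-m_T)},\qquad W=W_\beta=\sum_vw_v,\qquad\nu_v=\sqrt T\,e^{\gamma(M(v)-\gamma T)}.
\]
Tails will be measured against
\[
\Psi_T(z)=(1+z)e^{-\gamma z}\min_{0\le\tau\le1}\exp\left(-\tau\left(z-\tfrac3{2\gamma}\log T\right)+\tfrac12\tau^2T\right),\qquad z\ge0.
\]
For $y,z\ge0$, this function satisfies
\begin{gather}
e^{-(\gamma+1)y}\le\frac{\Psi_T(z+y)}{\Psi_T(z)}\le Ce^{-y},\qquad e^{\gamma z}\Psi_T(z)\le C(1+z)e^{-z/\sqrt T},\label{psi1}\\
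\Psi_T(z)=(1+z)\exp\left(-zm_T/T-z^2/(2T)+O(T^{-1}\log^2T)\right)\quad\text{if }z\le T.\label{psi2}
\end{gather}

Pairs of cells will be weighted by
\[
\pi_z(u,v)=e^{-d(2T-r)}\,(1+r\wedge(T-r))^{-11/10}\min\{1,e^{(r-z)/2}\},\qquad r=r(u,v).
\]
For an array $0\le\Delta_{uv}\le1$, write $\pi_z(\Delta)=\sum\pi_z(u,v)\Delta_{uv}$ and $\|\Delta\|_1=e^{-2dT}\sum\Delta_{uv}$. Given $u$, at most $Ce^{d(T-j)}$ cells $v$ have $r\in[j,j+1)$. So $\pi_z$ has bounded mass, and the pairs with $s\le r\le T-s$ carry at most $Cs^{-1/10}$. The pairs with $r>T-s$ that lie in different $L_0$-boxes carry at most $Ce^s/L_0$. Hence, if $\Delta$ vanishes on pairs in a common $L_0$-box,
\begin{equation}\label{pi}
\pi_z(\Delta)\le\omega(1/L_0+1/z),\qquad\pi_0(\Delta)\le\omega(1/L_0+\|\Delta\|_1).
\end{equation}

The next three propositions are proved in the Appendix.

\begin{prop}\label{apriori}
Let $Y$ be $A$-admissible on $D$. The following hold with $\omega$ and $c$ depending on $A,\beta,d$.
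\begin{itemize}
\item[(a)] $\Es[e^{-\beta z}W]\le\omega(|D|)\Psi_T(z)$ for $z\ge0$. The same bound therefore holds for $\P(M>m_T+z)$.
\item[(b)] $\Es[e^{-2\beta z}\sum\Delta_{uv}w_uw_v]\le\omega(\pi_z(\Delta)+1/T)\Psi_T(z)$ for $0\le z\le T/2$.
\item[(c)] $\Es[\sum g_v\nu_v]\le\omega(e^{-dT}\sum g_v)$ for constants $g_v\ge0$, and $\Es[\sum\Delta_{uv}\nu_u(\nu_v+w_v)]\le\omega(\|\Delta\|_1+1/T)$.
\item[(d)] $\Es[\sigma\sum(\gamma T-M(v))_+e^{\gamma(M(v)-\gamma T)}]\le\omega(\sigma)$ for $\sigma>0$.
\item[(e)] If $D=[0,1)^d$ and the mean is at least $-A$, then $\P(M>m_T+z)\ge c\Psi_T(z)$ for $0\le z\le T/2$.
\end{itemize}
\end{prop}

We record one consequence of (a) and (d). Suppose that $Q$ ranges over the dyadic boxes of side $e^{-t}$, and that $(\gamma t-U_Q)_Q$ is $A$-admissible of depth $t$. Then, as $t\to\infty$,
\begin{equation}\label{top}
\min_QU_Q\to\infty\text{ in probability},\qquad\sum_Q(U_Q)_+e^{-\gamma U_Q}\text{ is tight}.
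\end{equation}

\subsubsection*{Modified branching random walk}

As in \cite{a}, the MBRW is the continuous centered Gaussian field with
\[
\Cov(X_s(x),X_{s'}(y))=\int_0^{s\wedge s'}\prod_{i\le d}(1-e^u|x_i-y_i|)_+\,du=s\wedge s'\wedge\log_+\frac1{|x-y|}+O(1).
\]
Let $(\F_s)$ be its filtration, and write $X_{s,s'}=X_{s'}-X_s$. Each $X_\cdot(x)$ is a Brownian motion. The field $X_{s,s+\cdot}(\cdot)$ is independent of $\F_s$ and is a copy of $X_\cdot(e^s\,\cdot)$. Its restrictions to sets at distance at least $e^{-s}$ are independent.

\begin{prop}\label{P1}
Let $\xi_v\in[-\infty,\infty)$, $v\in V_T$, be independent of each other and of $X$. Suppose that
\begin{equation}\label{dom}
p_v(y):=e^{\gamma y}\P(\xi_v>y)\le A\ell^{-3/2}(y_++\log\ell)e^{-y_+/\sqrt\ell},\qquad y\in\mathbb R.
\end{equation}
Then, as $z\to\infty$ and $z/T\to0$, uniformly over such variables,
\[
\left|\frac{\P(\max_v(X_T(v)+\xi_v)>m_T+z)}{\Psi_T(z)}-\sqrt{\frac2\pi}\,e^{-dT}\sum_v\int_0^\infty yp_v(y)\,dy\right|\le\omega(1/\ell)+o(1).
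\]
\end{prop}

\begin{prop}\label{P2}
Let $(\zeta_v)_{v\in V_T}$ be a nonnegative family independent of $X$, with $\E\zeta_v^2\le A$. Put $\mathcal Z=\sqrt{\pi T/2}\sum_ve^{\gamma(X_T(v)-\gamma T)}\zeta_v$. Then, as $z\to\infty$ and $z/\sqrt T\to0$, uniformly over such families,
\[
\E\phi(e^{-\gamma z}\mathcal Z)=\Big(e^{-dT}\sum_v\E\zeta_v+o(1)\Big)ze^{-\gamma z},\qquad\E\left[\phi(e^{-\gamma z}\mathcal Z)^2\right]=o(ze^{-\gamma z}).
\]
\end{prop}

\subsubsection*{Local fields}

Let $Y$ be $A$-admissible on the whole cube, and suppose $S:=T-\ell\ge T/2$. For an $L$-box $B$, let $G_B$ be the average of $Y-\E Y$ over $B$, rescaled to have variance $S$. The rescaling factor is $1+O(1/T)$. Averaging the logarithm gives $\Cov(G_B,Y^y)=r(x,y)\wedge S+O(1)$ for $x\in B$. Write
\begin{equation}\label{dec}
Y^x=\alpha(x)G_B+R^x,\qquad x\in B,
\end{equation}
where $R|_B$ is independent of $G_B$. For $x\in B$ and $y\in B'$ it follows that
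\begin{equation}\label{covs}
\begin{aligned}
\alpha(x)&=1+O(1/T),&\Cov(G_B,G_{B'})&=r\wedge S+O(1),\\
\Cov(G_{B'},R^x)&=O(1),&\Cov(R^x,R^y)&=(r-S)_++O(1).
\end{aligned}
\end{equation}
The constants depend only on $A$ and $d$. Thus the \emph{local field} $\hat R^x=R^x+(\alpha(x)-1)\gamma T$, with $B$ rescaled to the unit cube, is admissible of depth $\ell$. Its constant does not depend on $L$.

\begin{lem}\label{linear}
Fix $L$ and $\eta>0$. Let $\tilde G_B$ be centered Gaussian variables of variance $T+O(1)$, and let $|\tilde\alpha(x)-1|\le C/T$. The fields
\[
\tilde\alpha(x)\tilde G_B+R^x\qquad\text{and}\qquad\tilde G_B+R^x+(\tilde\alpha(x)-1)\gamma T
\]
differ by at most $C\eta$ on boxes where $|\tilde G_B-\gamma T|\le\eta T$. For either field and large $T$, the sum of $e^{\gamma(M(B)-\gamma T)}$ over the other boxes has mean at most $e^{-c(\eta)T}$.
\end{lem}

\begin{proof}
The first claim is immediate. For either field, $e^{\gamma(M(B)-\tilde G_B)}$ has bounded moments of all orders. Let $p>1$ satisfy $(p-1)\gamma\le\eta/3$. Gaussian tilting gives
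\[
\E\big[e^{p\gamma\tilde G_B};|\tilde G_B-\gamma T|>\eta T\big]\le Ce^{p^2dT-\eta^2T/8}.
\]
By H\"older's inequality, the mean of the sum is at most $Ce^{(p-1)dT-\eta^2T/(8p)}$. Take $p$ close to $1$.
\end{proof}

\subsection{Gaussian interpolation}

In the next two lemmas, the index set is a finite disjoint union of blocks $D_i$, and the fields are bounded and separable. By approximation, it suffices to prove them for finite blocks.

\begin{lem}\label{interp}
Let $\Gamma^0,\Gamma^1$ be independent centered Gaussian fields whose increments within each block have the same variances. Put $\Gamma^s=\sqrt s\,\Gamma^1+\sqrt{1-s}\,\Gamma^0$. For bounded weights $c_x>0$, put
\[
N_i^s=\sup_{x\in D_i}c_x\exp\left(\Gamma_x^s-\tfrac12\Var\Gamma_x^s\right).
\]
Let $F$ be smooth on the positive orthant, with $F$, $N_i\partial_iF$ and $N_iN_j\partial_{ij}F$ bounded. Let $E=\Cov\Gamma^1-\Cov\Gamma^0$. Then
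\[
|\E F(N^1)-\E F(N^0)|\le\frac12\int_0^1\sum_{i,j}\sup_{D_i\times D_j}|E|\;\E\left[N_i^sN_j^s|\partial_{ij}F(N^s)|\right]ds.
\]
If $E\ge0$ and all $\partial_{ij}F\le0$, then $\E F(N^1)\le\E F(N^0)$.
\end{lem}

\begin{proof}
Let $n_x$ be the terms in the supremum. Replace $N_i$ by $(\sum_{x\in D_i}n_x^p)^{1/p}$, and put $q_x=(n_x/N_i)^p$ for $x\in D_i$. Gaussian integration by parts gives
\[
\frac d{ds}\E F=\frac12\sum_{x,y}E(x,y)\,\E[n_xn_y\partial_{n_x}\partial_{n_y}F].
\]
Within a block,
\[
n_x\partial_{n_x}N_i=N_iq_x,\qquad n_xn_y\partial_{n_x}\partial_{n_y}N_i=(p-1)N_i(q_x1_{x=y}-q_xq_y).
\]
The last matrix has zero row sums. Since $E(x,y)=(E(x,x)+E(y,y))/2$ within a block, it contributes nothing. The derivative is therefore
\[
\frac12\sum_{i,j}\E\Big[N_iN_j\partial_{ij}F\sum_{x\in D_i,\,y\in D_j}q_xq_yE(x,y)\Big].
\]
Integrate in $s$ and let $p\to\infty$.
\end{proof}

\begin{lem}\label{transfer}
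Let $(\Gamma_x)$ and $(\Gamma_i')$ be centered Gaussian fields. Suppose that $\E\sup_{D_i}\Gamma\le A$, and that $|\Cov(\Gamma_x,\Gamma_y)-\Cov(\Gamma_i',\Gamma_j')|\le A$ for $x\in D_i$, $y\in D_j$. Let $\Phi(N)=\sum_k(\sum_ic_{ki}N_i)^q$, where $c_{ki}\ge0$ and $0<q\le1$. Then
\[
\Es\big[\Phi\big((e^{\sup_{D_i}\Gamma})_i\big)\big]\le C(A)\,\Es\big[\Phi\big((e^{\Gamma_i'})_i\big)\big].
\]
\end{lem}

\begin{proof}
The function $F=\phi\circ\Phi$ is comparable to $\min\{1,\Phi\}$. It is increasing and concave, and its second partial derivatives are nonpositive. Also, $(1\wedge t)F(N)\le F(tN)\le(1\vee t)F(N)$.

Pick $x_i\in D_i$. On each block, let $R$ be an independent copy of $\Gamma_x-\Gamma_{x_i}$. Then $\Var R_x\le4A$, and $\E e^{\sup_{D_i}R}\le e^{3A}$ by concentration. Let $g$ be an independent standard Gaussian variable. Apply Lemma \ref{interp} with
\[
\Gamma^0_x=\Gamma_i'+R_x,\qquad\Gamma^1_x=\Gamma_x+\sqrt{5A}\,g,\qquad c_x=e^{\Var\Gamma_i'/2}.
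\]
Here $E\ge0$, so $\E F(N^1)\le\E F(N^0)$. On $\{g\ge0\}$ we have $N_i^1\ge e^{-3A}e^{\sup_{D_i}\Gamma}$. We also have $N_i^0\le e^{\Gamma_i'}e^{\sup_{D_i}R}$. Jensen's inequality in $R$ finishes the proof.
\end{proof}

Dudley's bound shows that the centered part of an admissible field has bounded expected supremum on each cell. So Lemma \ref{transfer} applies to it with cells as blocks. It also applies to fields such as $\beta Y^x+\gamma Y^y$, with pairs of cells as blocks.

We need a smooth version of $Z_L$. Put
\[
q=\gamma/\beta,\qquad k_L=\frac{\sqrt{\pi\ell/2}}{\gamma T},\qquad Z_L^\beta=k_L\sum_BW_\beta(B)^q,
\]
and note that $Z_L=k_L\sum_B\M(B)$. For any union $E$ of cells,
\begin{equation}\label{soft}
\M(E)\le W_\beta(E)^q\le\M(E)^{1-\beta_0/\beta}W_{\beta_0}(E)^{\gamma/\beta}\le\M(E)+\frac{\beta_0}\beta W_{\beta_0}(E)^{\gamma/\beta_0}.
\end{equation}

\begin{lem}\label{boxes}
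Let $Y$ be $A$-admissible and $T\ge2\ell$. If $E$ is a union of $L$-boxes, then $\Es[\sigma Z_L^\beta(E)]\le\omega(\sigma|E|)$. If $L\ge L_0$ and $\Delta$ vanishes on pairs in a common $L_0$-box, then
\[
\Es\Big[k_L\sum_B\Big(\sum_{u,v\in B}\Delta_{uv}w_uw_v\Big)^{q/2}\Big]\le\omega(1/L_0).
\]
Here $\omega$ depends only on $A,\beta,d$.
\end{lem}

\begin{proof}
By Lemma \ref{transfer}, we may replace $M(v)$ by $X_S(c_B)+X_{S,T}(v)$ for $v\in B$. Put $\hat w_v=e^{\beta(X_{S,T}(v)-m_\ell)}$. Each of the two functionals is then at most $C\sum_B\sqrt S\,e^{\gamma(X_S(c_B)-\gamma S)}\zeta_B$, where respectively
\[
\zeta_B=\sigma1_{B\subset E}\,\ell^{-1}\Big(\sum_{v\in B}\hat w_v\Big)^q\qquad\text{or}\qquad\zeta_B=\ell^{-1}\Big(\sum_{u,v\in B}\Delta_{uv}\hat w_u\hat w_v\Big)^{q/2}.
\]
We integrate the tails given by Proposition \ref{apriori} at depth $\ell$, using \eqref{psi1}. In the first case, part (a) gives $\E\zeta_B\le C\sigma1_{B\subset E}$. In the second, parts (a), (b) and \eqref{pi} give
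\[
\E\zeta_B\le\frac1\ell+\frac C\ell\int_0^\infty\left(\omega(1/L_0+1/z+1/\ell)+1_{z>\ell/2}\right)(1+z)e^{-z/\sqrt\ell}\,dz\le\omega(1/L_0).
\]
Conclude by Jensen's inequality given $\F_S$, and part (c) at depth $S$.
\end{proof}

\begin{prop}\label{compare}
Let $Y^0,Y^1$ be $A$-admissible on the same set, with the same law on every $L_0$-box. Let $2A\Delta_{uv}$ be the supremum of $|\Cov Y^1-\Cov Y^0|$ on $u\times v$. For each $\eta>0$ there is $L_1=L_1(A,\eta,d)$ such that the following hold when $L_0\ge L_1$.
\begin{itemize}
\item[(a)] For $L_1\le z\le T/3$, $\ \P(M^1>m_T+z+\eta)\le\P(M^0>m_T+z)+\eta\Psi_T(z)$.
\item[(b)] Let $L\ge L_0$, and let $\|\Delta\|_1+1/T$ be small enough in terms of $A,\eta,L,d$. Then the two laws of $(\M,Z_L)$ are within Prokhorov distance $\eta$.
\end{itemize}
\end{prop}

\begin{proof}
We use Lemma \ref{interp} with cells as blocks and $N_v=w_v$. The two fields have equal means and variances, and the interpolating fields are $A$-admissible.

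(a) Let $z'=z+\eta/2$ and $F=\phi(e^{-\beta z'}W)$. Then
\[
\sum\Delta_{uv}w_uw_v|\partial_{uv}F|\le\min\Big\{1,e^{-2\beta z'}\sum\Delta_{uv}w_uw_v\Big\}.
\]
By Proposition \ref{apriori}(b) and \eqref{pi}, the two values of $\E F$ differ by at most $\omega(1/L_1)\Psi_T(z)$, where $\omega$ depends on $\beta$. On $\{M>m_T+z+\eta\}$ we have $F\ge\phi(e^{\beta\eta/2})$. On $\{M\le m_T+z\}$ we have $F\le\phi(e^{-\beta\eta/2-\beta_0z}W_{\beta_0})$. The mean of the latter is at most $C\Psi_T(z+\beta\eta/(2\beta_0))$, and $\P(M^1>m_T+z)\le C\Psi_T(z)$, with $C$ independent of $\beta$. Choose $\beta$ large, and then $L_1$.

(b) Fix $\sigma,\sigma'\ge0$ and let $F=\exp(-\sigma Z_L^\beta-\sigma'W)$. For $u\in B$,
\[
w_u\partial_uZ_L^\beta\le k_Lw_u^q=C\sqrt\ell\,\nu_u,\qquad w_uw_v|\partial_{uv}Z_L^\beta|\le1_{v\in B}\,k_LW(B)^{q-2}w_uw_v.
\]
The sum $\sum\Delta_{uv}w_uw_v|\partial_{uv}F|$ is at most $F(1+\sigma Z_L^\beta+\sigma'W)^2\le C$. It is also at most a constant times
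\[
\sum\Delta_{uv}w_uw_v+\ell\sum\Delta_{uv}\nu_u(\nu_v+w_v)+k_L\sum_B\Big(\sum_{u,v\in B}\Delta_{uv}w_uw_v\Big)^{q/2}.
\]
By Proposition \ref{apriori}, \eqref{pi} and Lemma \ref{boxes}, the two values of $\E F$ differ by at most
\[
\omega(1/L_0)+\ell\,\omega(\|\Delta\|_1+1/T).
\]
The pairs $(W,Z_L^\beta)$ are tight, uniformly in $L$. In a tight family, closeness of the Laplace transforms at sufficiently many points implies closeness of the laws. Finally, \eqref{soft} and tightness at $\beta_0$ show that $(W^q,Z_L^\beta)-(\M,Z_L)\to0$ in probability as $\beta\to\infty$, uniformly in $L$ and $T$. Again choose $\beta$ first.
\end{proof}

\subsection{The right tail}

\begin{prop}\label{tail}
Let $Y$ be $A$-admissible on the whole cube, and let $D$ be a union of cells. For fixed $L$, as $z\to\infty$ and $z/T\to0$,
\[
\left|\frac{\P(M(D)>m_T+z)}{\Psi_T(z)}-\E\Sigma_L(D)\right|\le\omega(1/L)+o(1),
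\]
uniformly in $Y$ and $D$. Here $\omega$ depends only on $A$ and $d$.
\end{prop}

\begin{proof}
We take the limit in $(z,T)$ first, then let $L\to\infty$, and then let $\delta\to0$. Put $D'=D\cap\bigcup_BB^\delta$, the union being over $L$-boxes. By Proposition \ref{apriori}(a), replacing $D$ by $D'$ changes the ratio by at most $\omega(\delta)$.

In \eqref{dec}, replace $G_B$ by $X_S(c_B)$, and replace the fields $R|_B$ by copies that are independent of each other and of $X$. The law on each box is unchanged. Distinct sets $B^\delta$ are at distance at least $\delta L\epsilon$. So the new field is admissible on $D'$, with a constant that depends only on $A,\delta,d$. We apply Proposition \ref{compare}(a) in both directions, with $L_0=L$, and then Lemma \ref{linear}. This is legitimate because, in our range of $z$,
\[
T^{3/2}e^{-cT}=o(\Psi_T(z)),\qquad\Psi_T(z+y)\sim e^{-\gamma y}\Psi_T(z)\quad\text{for bounded }y.
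\]
We may therefore replace $M(D)$ by
\[
\gamma\ell+\max_B(X_S(c_B)+\xi_B),
\]
where the $\xi_B$ are independent and $\xi_B$ has the law of $\sup_{B\cap D'}\hat R-\gamma\ell$.

Proposition \ref{apriori}(a) for the local field gives \eqref{dom}; for $y<m_\ell-\gamma\ell$ that bound is trivial. Also, $m_T-\gamma\ell=m_S+o(1)$ and $\Psi_S(z)\sim\Psi_T(z)$. Proposition \ref{P1} at depth $S$ now gives, in the iterated limit,
\begin{equation}\label{first}
\frac{\P(M(D)>m_T+z)}{\Psi_T(z)}-\sqrt{\frac2\pi}\,e^{-dS}\sum_B\int_0^\infty yp_B(y)\,dy\longrightarrow0.
\end{equation}
The second term does not depend on $z$. Consequently, for every $A$, uniformly in $Y$ and $D$,
\begin{equation}\label{flat}
\text{the ratio oscillates by at most $\omega(1/z_1)$ on $z_1\le z\le T/z_1$.}
\end{equation}

Now apply \eqref{flat} to the local fields themselves. There are numbers $a_B\in[0,C]$ such that, for each $s>0$,
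\[
\ell\,p_B(s\sqrt\ell)-a_Bse^{-s^2/2}\to0\quad\text{as }L\to\infty,
\]
uniformly in $B$, $Y$ and $D'$. By \eqref{dom} and dominated convergence,
\[
\sqrt{\frac2\pi}\int_0^\infty yp_B(y)\,dy=a_B+o(1),\qquad\frac{\sqrt\ell}\gamma\E e^{\gamma\xi_B}=\sqrt\ell\int_{\mathbb R}p_B(y)\,dy=a_B+o(1).
\]
For negative $y$ we used $p_B(y)\le\min\{e^{\gamma y},C\ell^{-3/2}\log\ell\}$. By Proposition \ref{apriori}(a), restoring $B\setminus B^\delta$ changes the last expression by at most $\omega(\delta)+o(1)$.

Finally, tilt the measure by $e^{\gamma G_B-dS}$. This shifts $G_B$ by $\gamma S$ and does not affect $R|_B$. Since $\alpha-1=O(1/T)$, we get, as $T\to\infty$,
\begin{equation}\label{tilt}
\E e^{\gamma(M(B\cap D)-\gamma T)}=(1+o(1))\,e^{-dS}\,\E\exp\Big(\gamma\big(\sup_{B\cap D}\hat R-\gamma\ell\big)\Big).
\end{equation}
Thus the second term of \eqref{first} may be replaced by $\E\Sigma_L(D)$.
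\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The bounds follow from Proposition \ref{apriori}(a), (e) and \eqref{psi2}. Let $a$ be the value of \eqref{ratio} at $\lambda=\sqrt T$. By \eqref{flat}, the ratio is $a+o(1)$ whenever $\lambda\to\infty$ and $\lambda/T\to0$. By \eqref{psi1} and dominated convergence,
\[
a_\epsilon=\frac1T\int_{\mathbb R}e^{\gamma z}\P(M>m_T+z)\,dz=a\int_0^\infty se^{-s^2/2}\,ds+o(1)=a+o(1).
\]
The last assertion is Proposition \ref{tail}.
\end{proof}

The bounds $c\le\rho_{\epsilon,L}\le C$ follow from \eqref{tilt}, by integrating Proposition \ref{apriori}(a) and (e) for the local field.

\subsection{The left tail}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $p(\lambda)=\sup_T\P(\max_{V_T}X_T\le m_T-\lambda)$, where $T$ ranges over positive multiples of $\log2$. The family $\max_{V_T}X_T-m_T$ is tight (see \cite{a} or \cite[Theorem 1.2]{drz}), so $p(\lambda)\to0$.

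Put $k=\log4$, and restrict $X_T$ to $[0,1/4)^d\cup[1/2,3/4)^d$. By Slepian's lemma, replacing $X_k$ by a single Gaussian variable of variance $k$ can only increase the left tail. The restrictions of $X_{k,T}$ to the two boxes are independent MBRWs. Hence, for all $\lambda$ above some $\lambda_0$,
\[
p(\lambda)\le e^{-c_0\lambda^2}+p(4\lambda/5)^2.
\]
The cases $T\le k$ are absorbed in the first term. Enlarge $\lambda_0$ and choose $c$ small, so that $p(\lambda)\le\frac12e^{-c\lambda^2}$ on $[4\lambda_0/5,\lambda_0]$ and $e^{-c_0\lambda^2}\le\frac14e^{-c\lambda^2}$ for $\lambda\ge\lambda_0$. Since $2(4/5)^2>1$, induction gives $p(\lambda)\le\frac12e^{-c\lambda^2}$ for all $\lambda\ge\lambda_0$.

We pass to $Y$ as in \cite{a}. Let $j$ be a large fixed multiple of $\log2$, and put $T'=T-2j$. For $v\in V_{T'}$, choose $b_v\in[1,2]$ with $\Var(Y^v/b_v)=T'+j$. The covariances of $Y^v/b_v$ are at most those of $X_{T'}(v)+\sqrt j\,g$, where $g$ is an independent standard Gaussian variable. By Slepian's lemma,
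\[
\P(M\le m_T-\lambda)\le\P\Big(\max_{V_{T'}}X_{T'}+\sqrt j\,g\le m_T-\lambda/2\Big)\le Ce^{-c\lambda^2}.\qedhere
\]
\end{proof}

\subsection{The limit law}

To use Proposition \ref{compare}(b), we must keep the covariance at macroscopic distances, up to a small error in mean. Averaging over large boxes does not achieve this. For example, it erases a term $g\cos(x_1/\epsilon)$ with $g$ Gaussian, which the hypotheses allow. We average over suitable subsets of large boxes instead. Norms of kernels below refer to the uniform probability on the index set.

\begin{lem}\label{regular}
Let $(G_b)$ be a centered Gaussian field indexed by the dyadic boxes of side $e^{-S_0}$. Suppose that its covariance $K$ is within $A$ of $r\wedge S_0$. For each $\eta>0$ there is $t_1=t_1(\eta,A,d)$ with the following property.

If $S_0\ge t_1$, there are a dyadic scale $e^{-t}$, with $1/\eta\le t\le t_1$, and variables $\bar G_b$ such that:
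\begin{itemize}
\item $\bar G_b$ is an average of $G$ over a subset of the dyadic box of side $e^{-t}$ that contains $b$;
\item $\Cov(\bar G_b,G_{b'})=r\wedge t+O(1)$, with a constant depending only on $A$ and $d$;
\item the covariance $J$ of $G-\bar G$ satisfies $\|J\|_2\le\eta$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that every positive semidefinite kernel $J$ satisfies
\begin{equation}\label{welch}
\|J\|_2\le C\left(p^{-1/2}\|J\|_{2p}+p^{1/2}\|J\|_{\rm op}\right),\qquad p=1,2,\dots,
\end{equation}
with an absolute constant. Write $J(b,b')=\langle u_b,u_{b'}\rangle$. Let $u,u'$ be the vectors at two independent uniform indices, and put $\Lambda=\E[u\otimes u]$. Then $s^2:=\operatorname{tr}\Lambda^2=\|J\|_2^2$ and $\|\Lambda\|_{\rm op}=\|J\|_{\rm op}$. Let $g,g'$ be independent centered Gaussian vectors with covariance $\Lambda$. The Cauchy--Schwarz inequality for $\E u^{\otimes2p}$ and $\E g^{\otimes2p}$ gives
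\[
\left(\E\langle u,g\rangle^{2p}\right)^2\le\E\langle u,u'\rangle^{2p}\;\E\langle g,g'\rangle^{2p}.
\]
Put $c_p=(2p-1)!!$. By Jensen's inequality, $\E\langle u,g\rangle^{2p}=c_p\E\langle u,\Lambda u\rangle^p\ge c_ps^{2p}$. By concentration,
\[
\E\langle g,g'\rangle^{2p}=c_p\E\langle g,\Lambda g\rangle^p\le c_p(s+C\sqrt p\,\|J\|_{\rm op})^{2p}.
\]
Thus $c\sqrt p\,s^2\le\|J\|_{2p}(s+C\sqrt p\,\|J\|_{\rm op})$, which implies \eqref{welch}.

\emph{Step 2.} Take $p$ large, and then $\eta_1$ small. The rows of $K$ are bounded in $L^2$. So at most $C\eta_1^{-2}$ eigenvalues exceed $\eta_1$, and the corresponding normalized eigenfunctions are bounded by $C/\eta_1$. Partition the indices into $n=n(\eta_1)$ \emph{types}, on each of which these eigenfunctions oscillate by at most $\eta_1^2$.

Given a level $k$, put $t=k\log2$. A \emph{class} is the intersection of a type with a dyadic box $Q$ of side $2^{-k}$. Let $P$ be the averaging over classes, and let $J_0=(I-P)K(I-P)$. Then $\|J_0\|_{\rm op}\le C\eta_1$. The kernel $K$ differs by at most $(r-t)_++C$ from a kernel that is constant on each $Q\times Q'$. So for $k\ge k_0(p)$ we have $\|J_0\|_{2p}\le C$, with $C$ independent of $p$. By \eqref{welch}, $\|J_0\|_2\le\eta/2$ for all $k\ge k_0$. We also require $k_0\log2\ge1/\eta$.

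\emph{Step 3.} We choose $k$ so that most classes are well spread. Let $p_k^\tau$ be the function giving the density of type $\tau$ in each box of level $k$. Fix $j$ with $2^{dj/2}\ge n/\eta_1$. The sums $\sum_\tau\|p_k^\tau\|_2^2$ increase with $k$ and are at most $1$. So some $k\ge k_0$, bounded in terms of the previous choices, satisfies
\[
\sum_\tau\|p_{k+j}^\tau-p_k^\tau\|_2^2\le\eta_1^3\,2^{-dj}n^{-2}.
\]
Call the class of type $\tau$ in $Q$ \emph{good} if $p_k^\tau\ge\eta_1/n$ and $p_{k+j}^\tau\le2p_k^\tau$ throughout $Q$. The classes that violate the first condition have total measure at most $\eta_1$. Any other bad class contributes at least $2^{-dj}|Q|(\eta_1/n)^2$ to the last display. So the bad classes have total measure at most $2\eta_1$.

Let $\bar G_b$ be the average over the class of $b$ if that class is good, and over the whole box $Q$ otherwise. The averaging measure gives mass at most $2\cdot2^{-di/2}$ to each box of level $k+i$. For a good class, this follows from the second condition when $i\le j$, and from the first when $i\ge j$. Hence the average of $(r(\cdot,b')\wedge S_0-t)_+$ is at most $C$ for every $b'$. This proves the covariance estimate.

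That estimate gives $|J|\le(r-t)_++C$, so $\|J\|_4\le C$. Since $J=J_0$ on pairs of good indices, $\|J\|_2\le\eta/2+C\eta_1^{1/4}\le\eta$.
\end{proof}

The last bound on $|J|$ also shows that $\|J\|_{8d}\le C$. Hence $\|J\|_{4d}\le\omega(\eta)$.

\begin{lem}\label{chain}
Let $(\Gamma_i)$ be a finite centered Gaussian family with covariance $J$. Let $(R^x)$ be a jointly Gaussian field on a cell, with $\Var R^x\le A$ and $\Var(R^x-R^y)\le A|x-y|/\epsilon$. Rescale the cell to unit size, and let $H_i$ be the $C^{1/8}$ norm of $x\mapsto\Cov(\Gamma_i,R^x)$. Then $\|H\|_{4d}\le C(A,d)\|J\|_{4d}^{1/2}$.
\end{lem}

\begin{proof}
Let $p=4d$, with conjugate exponent $p'$. The average of $g_i\Gamma_i$ has variance at most $\|J\|_p\|g\|_{p'}^2$. By duality, $\|\Cov(\Gamma_\cdot,\Xi)\|_p\le(\|J\|_p\Var\Xi)^{1/2}$ for any variable $\Xi$. Apply this to $R^x$ and to $R^x-R^y$. Then use Kolmogorov's continuity criterion, with $i$ as the random parameter.
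\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Fix $\eta>0$. For all large $L$, and then all large $T$, we construct a pair $(\M^*,Z^*)$ whose law is within $\eta$ of that of $(\M,Z_L)$, and such that
\begin{equation}\label{goal}
\left|\E[e^{-\sigma Z^*};\M^*\le y]-\E e^{-(\sigma+1/y)Z^*}\right|\le\eta\qquad\text{for }\sigma,y\in[\eta,1/\eta].
\end{equation}
The parameters are fixed in the order $\delta$, $L_0$, $h$, $L$, the accuracy in Lemma \ref{regular}, and $T$.

\emph{Step 1: the coarse field.} Use \eqref{dec} for the $L_0$-boxes $b$, with $S_0=T-\log L_0$. Apply Lemma \ref{regular} to $(G_b)$. The resulting $t$ is large, but bounded independently of $T$. We have nested boxes $b\subset B\subset Q$, of sides $e^{-S_0}$, $e^{-S}$ and $e^{-t}$.

Restrict the field to $D=\bigcup_QQ^\delta$. By Proposition \ref{apriori}(a) and Lemma \ref{boxes}, the resulting change in $(\M,Z_L)$ tends to $0$ in probability with $\delta$, uniformly in the later parameters.

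\emph{Step 2: the comparison field.} Let $X^Q$ be independent MBRWs, independent of $Y$, and put
\[
F_b=X^Q_{t,S}(c_B)+X^Q_{S,S_0}(c_b).
\]
Let $\tilde G_b$ be $\bar G_b+F_b$ rescaled to have variance $S_0$. For $x\in b$, put $c(x)=\Cov(\tilde G_b,R^x)$, which is $O(1)$ by \eqref{covs}. Take one further independent centered Gaussian variable $N$ of variance $S_0$, and define
\[
\tilde Y^x=\alpha(x)\tilde G_b+R^x+\frac{c(x)}{S_0}(N-\tilde G_b)=\tilde\alpha(x)(\bar G_b+F_b)+R^x+\frac{c(x)}{S_0}N.
\]
Here $\tilde\alpha=1+O(1/T)$. On $b$, the field $R+c(N-\tilde G_b)/S_0$ has the law of $R$ and is independent of $\tilde G_b$. So $\tilde Y$ and $Y$ have the same law on each $L_0$-box.

The covariance of $\bar G$ is $r\wedge t+O(1)$. That of $F$ is $r\wedge S_0-t+O(1)$ within a box $Q$, and zero between different boxes. Points of $D$ in different boxes $Q$ have $r\le t+\log(1/\delta)$. Together with \eqref{covs}, this shows that $\tilde Y$ is admissible on $D$, with a constant depending only on $C_Y,\delta,d$.

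We next bound $\|\Delta\|_1$. Pairs in a common $Q$ contribute at most $e^{-dt}$. Let $x\in b$ and $y\in b'$ be points of $D$ in different boxes $Q$, and write $G^\perp=G-\bar G$. Replacing $\alpha$ and $\tilde\alpha$ by $1$ changes their covariances by $o(1)$ as $T\to\infty$. So the two covariances differ by
\[
J(b,b')-\Cov(G_b^\perp,G_{b'}+R^y)-\Cov(G_b+R^x,G_{b'}^\perp)+o(1).
\]
The Cauchy--Schwarz inequality for the averages of $G_b^\perp\otimes G_b^\perp$ and $G_b\otimes G_b$ gives
\[
\|\Cov(G^\perp,G)\|_2^2\le\|J\|_2\|\Cov G\|_2\le C\|J\|_2.
\]
Lemma \ref{chain} bounds the mean over pairs of cells of $\sup_y|\Cov(G_b^\perp,R^y)|$ by $C(L_0)\|J\|_{4d}^{1/2}$. Thus $\|\Delta\|_1$ is as small as we wish once $L$ has been fixed. By Proposition \ref{compare}(b), we may replace $Y$ by $\tilde Y$.

\emph{Step 3: truncation.} The term $c(x)N/S_0$ tends to $0$ uniformly, in probability. Let $G_Q'$ be the average of $G_b$ over $Q$. By Lemma \ref{linear}, we may replace $\tilde Y$ by
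\[
\hat Y^x=G_Q'+F_b+H^x,\qquad H^x=\bar G_b-G_Q'+R^x+(\tilde\alpha(x)-1)\gamma T.
\]
The mean of $H$, and its covariances with $H$ and $\hat Y$, are bounded in terms of $L_0,C_Y,d$. So $\hat Y+H$ is admissible on $D$, with a constant that does not depend on $L$ or $t$.

Put $Y^*=G_Q'+F_b+H\wedge h$. Then $Y^*\le\hat Y\le\max\{Y^*,\hat Y+H-h\}$. So the pairs $(\M,Z_L)$ of $\hat Y$ and $Y^*$ differ by at most $e^{-\gamma h}$ times the pair of $\hat Y+H$. That pair is tight, uniformly in $L$ and $t$. We can therefore choose $h$, before $L$, so that $\hat Y$ may be replaced by $Y^*$.

\emph{Step 4: conditioning.} Condition on $Y$, which fixes $G'$ and $H$. The fields $F+H\wedge h$ on the boxes $Q$ are now independent. After rescaling, each is admissible of depth $T-t$, with a constant that depends only on $L_0,h,d$. Let $(\M_Q,Z_Q)$ be the pair of its restriction to $Q^\delta$. Let $a_Q$ be the conditional mean of the corresponding $\Sigma_L$; it is bounded, by Propositions \ref{apriori}(a) and \ref{tail}. Put
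\[
U_Q=\gamma t-G_Q',\qquad\M^*=\max_Qe^{-\gamma U_Q}\M_Q,\qquad Z^*=\sum_Qe^{-\gamma U_Q}Z_Q.
\]
Up to deterministic factors $1+o(1)$, this is the pair of $Y^*$.

Proposition \ref{tail} applies to $\M_Q$. Proposition \ref{P2} applies to $Z_Q$ at depth $S-t$, with
\[
\zeta_B=\frac{\sqrt\ell}\gamma\sup_{x\in B\cap Q^\delta}\exp\left(\gamma\big(X^Q_{S,S_0}(c_b)+H^x\wedge h-\gamma\ell\big)\right).
\]
The conditional second moments of these variables are at most $C(L,h)$, and their conditional means average to $a_Q$. By the Cauchy--Schwarz inequality and the second claim of Proposition \ref{P2},
\[
\E\left[\phi(\sigma e^{-\gamma z}Z_Q);\,e^{-\gamma z}\M_Q>y\mid Y\right]=o(ze^{-\gamma z}).
\]
Given $\eta'>0$, we conclude that for large $L$, then large $z$, then large $T$,
\[
1-\E\left[\exp(-\sigma e^{-\gamma z}Z_Q);\,e^{-\gamma z}\M_Q\le y\mid Y\right]=\big((\sigma+1/y)a_Q+O(\eta')\big)ze^{-\gamma z}.
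\]
This holds locally uniformly in $z$, for $0\le\sigma\le2/\eta$ and $y\in[\eta,1/\eta]\cup\{\infty\}$.

Put $z=U_Q$ and multiply over $Q$. The field $G'$ is admissible of depth $t$, with a constant depending only on $C_Y$ and $d$. So \eqref{top} applies, and $\eta'$ can be chosen before $L$ and $t$. With high probability, $\E[e^{-\sigma Z^*};\M^*\le y\mid Y]$ is then as close as we wish to
\[
\exp\Big(-(\sigma+1/y)\sum_Qa_Q(U_Q)_+e^{-\gamma U_Q}\Big).
\]
This expression is the same for $(\sigma,y)$ and for $(\sigma+1/y,\infty)$, which proves \eqref{goal}.

\emph{Step 5: conclusion.} The pairs $(\M,Z_L)$ are tight. Let $(\M_\infty,Z_\infty)$ be a limit point as $T\to\infty$ and then $L\to\infty$. By \eqref{goal},
\[
\E[e^{-\sigma Z_\infty};\M_\infty\le y]=\E e^{-(\sigma+1/y)Z_\infty}
\]
for $\sigma>0$ and all continuity points $y>0$, and hence for all $y>0$. So $\P(\M_\infty\le y\mid Z_\infty)=e^{-Z_\infty/y}$. Part (ii) gives $\M_\infty>0$ almost surely, and therefore $Z_\infty>0$ almost surely. Thus $\log(\M_\infty/Z_\infty)$ is standard Gumbel and independent of $Z_\infty$. The limiting distribution functions are continuous, so \eqref{law} follows.
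\end{proof}

\section{Example: fields with a limiting covariance}

\subsection{Critical chaos}

Assume that the covariances $K_\epsilon$ converge to $K$ in measure. By \eqref{h1}, they also converge in $L^2$.

\begin{prop}\label{weak}
Fix $L$ and $\sigma\ge0$. Let $f_\epsilon\ge0$ be uniformly bounded. Suppose that $\sigma\rho_{\epsilon,L}+f_\epsilon\to\psi$ weakly in $L^2$ along a sequence $\epsilon\to0$. Then $\E\exp(-\sigma Z_{\epsilon,L}-\mu_\epsilon(f_\epsilon))$ converges along this sequence, and its limit depends only on $K$ and $\psi$.
\end{prop}

\begin{proof}
Let $Q$ range over the dyadic boxes of side $e^{-t}$. We let $\epsilon\to0$, then $t\to\infty$, then $\delta\to0$. By Proposition \ref{apriori}(c), we may restrict to $D=\bigcup_QQ^\delta$.

Let $\bar Y_B$ and $\bar Y_Q$ be the Lebesgue averages of $Y$, and put $R^x=Y^x-\bar Y_B$ on the $L$-box $B$. Define
\[
\tilde Y^x=\bar Y_Q+X^Q_{t,S}(c_B)+\tilde R^x,\qquad x\in B\subset Q,
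\]
where the $X^Q$ are MBRWs, each $\tilde R|_B$ is a copy of $R|_B$, and all of these are independent of each other and of $Y$. This field has the same increments in law as $Y$ within each $B$. It is admissible on $D$, with a constant that does not depend on $t$.

We first check that the oscillation of $K_\epsilon$ on $B\times B'$ tends to $0$ in mean over $(B,B')$. We have
\[
K_\epsilon(x,y)-\Cov(\bar Y_B,\bar Y_{B'})=\Cov(R^x,R^y)+\Cov(R^x,\bar Y_{B'})+\Cov(\bar Y_B,R^y).
\]
The three terms are bounded. They tend to $0$ in $L^2$, because $K_\epsilon$ converges in $L^2$. On rescaled cells, the first is uniformly H\"older continuous. The H\"older norms of the other two are bounded in $L^{4d}$, by Lemma \ref{chain}. A function with bounded H\"older norm and small $L^2$ norm is uniformly small, so the claim follows.

The averages of $K$ over the sets $Q\times Q'$ converge to $K$ in $L^2$. Hence the mean of $\sup_{B\times B'}|\Cov Y-\Cov\tilde Y|$, over boxes in $D$, tends to $0$ as $\epsilon\to0$ and then $t\to\infty$.

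Apply Lemma \ref{interp} to $\gamma Y$ and $\gamma\tilde Y$. The blocks are the $L$-boxes for $Z_{\epsilon,L}$, and additional single points for Riemann sums that approximate $\mu_\epsilon(f_\epsilon)$. Along the interpolation, a box $B$ contributes at most $C\sum_{v\in B}\nu_v$ to the exponent. So the error tends to $0$ by Proposition \ref{apriori}(c).

At the endpoint $\tilde Y$, the exponent is $(1+o(1))\sum_Qe^{-\gamma U_Q}\mathcal Z_Q$, where
\[
U_Q=\tfrac\gamma2(t+\Var\bar Y_Q)-\bar Y_Q.
\]
The $\mathcal Z_Q$ are independent of each other and of $U$. They have the form in Proposition \ref{P2}, at depth $S-t$. The mean of $\sup_xc_xe^{\Gamma_x-\Var\Gamma_x/2}$ depends only on the increments of $\Gamma$, as one sees by tilting at one point. Hence $\E\zeta_B$ is the average of $\sigma\rho_{\epsilon,L}+f_\epsilon$ over $B$, for $B\subset D$. By Proposition \ref{P2} and \eqref{top}, our expectation differs by a vanishing amount from
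\[
\E\exp\Big(-\sum_Q(U_Q)_+e^{-\gamma U_Q}\frac1{|Q|}\int_{Q^\delta}(\sigma\rho_{\epsilon,L}+f_\epsilon)\Big).
\]
As $\epsilon\to0$, this converges to a number determined by $K,\psi,t,\delta$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}]
Proposition \ref{apriori}(c) gives $\Es[\mu_\epsilon(f)]\le\omega(\|f\|_1)$ for $f\ge0$. In particular, the measures are tight. Proposition \ref{weak}, with $\sigma=0$ and a fixed continuous $f$, shows that they converge in law and that the limit $\mu_K$ depends only on $K$.

The bound passes to $\mu_K$, first for continuous $f$, then for lower semicontinuous $f$, and then for Borel $f$. By approximation in $L^1$, we get $\mu_\epsilon(f)\to\mu_K(f)$ in law for all bounded Borel $f\ge0$. So the limit in Proposition \ref{weak} is $\E e^{-\mu_K(\psi)}$.

Take a sequence along which $\rho_{\epsilon,L}\to\rho$ weakly. The joint Laplace transform of $Z_{\epsilon,L}$ and $\mu_\epsilon(\rho_{\epsilon,L})$ at $(\sigma,\sigma')$ tends to $\E e^{-(\sigma+\sigma')\mu_K(\rho)}$. So their difference tends to $0$ in probability, and $Z_{\epsilon,L}\to\mu_K(\rho)$ in law.

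For each $\epsilon$ in the sequence, choose $\epsilon'<\epsilon$ such that the laws of $\mu_{\epsilon'}(\rho_{\epsilon,L})$ and $\mu_K(\rho_{\epsilon,L})$ are within distance $\epsilon$. Proposition \ref{weak} then shows that $\mu_K(\rho_{\epsilon,L})\to\mu_K(\rho)$ in law as well. Every sequence has a subsequence of this kind. So we may substitute $\mu_K(\rho_{\epsilon,L})$ in \eqref{law}, locally uniformly in $\lambda$. Monotonicity in $\lambda$ and tightness of $M_\epsilon-m_T$ make the convergence uniform. Letting $\lambda\to-\infty$ gives $\P(\mu_K=0)=0$.
\end{proof}

\subsection{Mollified fields}

Let $\Gamma$ be a centered Gaussian distribution on a neighborhood of the cube, with covariance $K(x,y)=-\log\|x-y\|+g(x,y)$, where $g$ is bounded and measurable. Let $Y_\epsilon$ be its convolution, at scale $\epsilon$, with a smooth compactly supported probability density. The term $g$ contributes at most $\|g\|_\infty$ to the covariance, and at most $C\|g\|_\infty\|x-y\|^2/\epsilon^2$ to the variance of an increment. So \eqref{h1} and \eqref{h2} hold. Also $K_\epsilon\to K$ in measure, and both theorems apply. The conclusion is simplest in the stationary case.

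\begin{cor}
In the setting of Theorem \ref{chaos}, suppose that each $K_\epsilon(x,y)$ depends only on $x-y$. Then
\[
\gamma(M_\epsilon-m_T)-\log a_\epsilon\longrightarrow\mathcal G+\log\mu_K([0,1]^d)\quad\text{in law},
\]
where $\mathcal G$ is standard Gumbel and independent of $\mu_K$. In particular, $M_\epsilon-\E M_\epsilon$ converges in law.
\end{cor}

\begin{proof}
Here $\rho_{\epsilon,L}$ is the constant $\E\Sigma_{\epsilon,L}$. Combine Theorem \ref{chaos} with the last assertion of Theorem \ref{main}(i). The tail bounds give uniform integrability.
\end{proof}

\section{Appendix}

This section proves Propositions \ref{apriori}, \ref{P1} and \ref{P2}. The only earlier lemma it invokes is Lemma \ref{transfer}. Put $\theta=m_T/T$, and take $T$ so large that $\theta\ge\gamma-1/10>13/10$. Define
\[
f(s)=\frac1\gamma\min\left\{\frac{3s}{2T}\log T,\ \frac{11}{10}\log(1+T-s)\right\},\qquad0\le s\le T.
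\]
This function is concave and uniformly Lipschitz. It vanishes at $0$ and $T$, and $\theta s+f(s)\le\gamma s$. The measure $|f''|$ consists of one atom of size $O(T^{-1}\log T)$ and a density bounded by $(1+T-s)^{-2}$. Hence
\begin{equation}\label{fpp}
\int_0^T(1+T-s)^{3/4}\,|f''|(ds)\le C.
\end{equation}

\begin{lem}\label{bridge}
Let $0\le r<r'\le T$ and $a,b>0$. A Brownian bridge from $a-f(r)$ at time $r$ to $b-f(r')$ at time $r'$ stays above $-f$ with probability at most
\[
\big(1+\omega(1/a+1/b)\big)\frac{2ab}{r'-r}.
\]
\end{lem}

\begin{proof}
Let $\chi$ be a bridge from $0$ to $0$ on $[r,r']$, and let $\lambda$ be the affine function from $a$ to $b$. Put $I=\int\chi_s\,|f''|(ds)$. The difference between $f$ and its chord is $s\mapsto\Cov(\chi_s,I)$. By the Cameron--Martin formula, the probability equals
\[
\left(1-e^{-2ab/(r'-r)}\right)\E\left[e^{I-\Var I/2}\mid\lambda+\chi\ge0\right].
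\]
Under this conditioning, $\lambda+\chi$ is a three-dimensional Bessel bridge. So it has the law of $\|l+\mathbf b\|$. Here $\mathbf b$ is a standard bridge in $\mathbb R^3$, and $l$ is an independent affine path whose endpoints have norms $a$ and $b$. Since $\|l\|\le\lambda$,
\[
\|l+\mathbf b\|-\lambda\le\langle l/\lambda,\mathbf b\rangle+\min\left\{2\|\mathbf b\|,\|\mathbf b\|^2/(2\lambda)\right\}.
\]
Let $I_1$ and $I_2$ be the integrals of the two terms against $|f''|$. Given $l$, the variable $I_1$ is centered Gaussian. Its variance is at most $\Var I\le C$, because bridge covariances are nonnegative.

By \eqref{fpp}, every exponential moment of $I_2$ is bounded. The minimum above is at most $\|\mathbf b\|^{3/2}\lambda^{-1/2}$, so $\E I_2\le C(a\wedge b)^{-1/2}$. Therefore
\[
\E e^{I_1+I_2-\Var I/2}\le1+C\|e^{I_2}-1\|_2\le1+\omega(1/a+1/b).\qedhere
\]
\end{proof}

Let $B$ be a Brownian motion under $\Q$, with $B_r=x\ge-f(r)$, and write $\tilde B=B+f$. For $0\le\tau\le11/10$ and $s=r'-r$, we have
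\begin{equation}\label{kill}
\Q\left[e^{-6\tilde B_{r'}/5};\,\tilde B\ge0\text{ on }[r,r']\right]\le C\,\frac{1+x+f(r)}{(1+s)^{3/2}}\,e^{-\tau x+\tau^2s/2}.
\end{equation}
For $s\ge1$, this follows from Lemma \ref{bridge} and the bound $e^{-u^2/(2s)}\le e^{-\tau u+\tau^2s/2}$ for the endpoint density. For $s<1$, bound the left side by $\Q e^{-\tau B_{r'}}$. The estimate also holds with $f$ replaced by $0$.

Given $z\ge0$, define $B_s(v)=z+\theta s-X_s(v)$ and $U_s(v)=z+\gamma s-X_s(v)$, and put
\[
\bar w_v=e^{-\beta B_T(v)}1\{\tilde B(v)\ge0\text{ on }[0,T]\},\qquad\bar\nu_v=\sqrt T\,e^{-\gamma U_T(v)}1\{U(v)\ge0\text{ on }[0,T]\}.
\]

\begin{lem}\label{moments}
We have $\E\bar w_v\le Ce^{-dT}\Psi_T(z)$. For a standard Gaussian $g$, we have
\[
\E\bar\nu_v=\sqrt T\,e^{-dT-\gamma z}\,\P(|g|\le z/\sqrt T).
\]
If $z\le T$ and $r=r(u,v)$, then
\begin{align*}
\E\big[\E[\bar w_v\mid\F_r]^2\big]&\le C\Psi_T(z)\pi_z(u,v),\\
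\E\big[\E[\bar\nu_v\mid\F_r]^2\big]&\le C(1+z)e^{-\gamma z}\pi_z(u,v)\left(1_{r\le T/2}+T^{-2/5}\right).
\end{align*}
\end{lem}

The paths at $u$ and $v$ are conditionally independent given $\F_r$. So the Cauchy--Schwarz inequality turns these bounds into bounds on $\E\bar w_u\bar w_v$, $\E\bar\nu_u\bar\nu_v$ and $\E\bar\nu_u\bar w_v$.

\begin{proof}
Over a time interval of length $s$, the law of $B(v)$ has density $\exp(\theta\cdot\text{increment}-\theta^2s/2)$ with respect to $\Q$. We use the two bounds
\[
e^{-\theta^2s/2}\le e^{-ds}T^{3s/(2T)},\qquad(1+z)\min_{0\le\tau\le11/10}e^{-(\theta+\tau)z+\tau^2T/2}\le C\Psi_T(z).
\]
The second follows by shifting $\tau$ by $\gamma-\theta$. Since $\beta-\theta\ge2$, the bound on $\E\bar w_v$ follows from \eqref{kill}. With $\tau=0$, the same estimate gives
\begin{equation}\label{cond}
\E[\bar w_v\mid\F_r]\le\frac{Ce^{-\theta^2(T-r)/2}}{(1+T-r)^{3/2}}\,\mathcal J_r,\qquad\mathcal J_r=(1+\tilde B_r)e^{-\theta B_r}1\{\tilde B\ge0\text{ on }[0,r]\}.
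\end{equation}
Now apply \eqref{kill} on $[0,r]$, once with the minimizing $\tau$ above and once with $\tau=1$. Using \eqref{psi2} and $z^2/(2T)\le z/2$, we get
\[
\E\mathcal J_r^2\le Ce^{-\theta^2r/2+\gamma f(r)}(1+r)^{-3/2}\Psi_T(z)\min\{1,e^{(r-z)/2}\}.
\]
It remains to check that
\[
\frac{T^{3-3r/(2T)}e^{\gamma f(r)}}{(1+r)^{3/2}(1+T-r)^3}\le C(1+r\wedge(T-r))^{-11/10}.
\]
For $r\le T/2$, use $e^{\gamma f(r)}\le T^{3r/(2T)}$. For $s=T-r\le T/2$, use $e^{\gamma f(r)}\le(1+s)^{11/10}$. Concavity of the logarithm gives $T^{s/T}\le C(1+s)^{1/2}$. The resulting power of $1+s$ is $3/4+11/10-3<-11/10$.

For $\bar\nu_v$, tilt by $\gamma$ instead. The reflection principle gives the mean, and also
\[
\E[\bar\nu_v\mid\F_r]\le C\sqrt{\frac T{1+T-r}}\,e^{-d(T-r)}(1+U_r)e^{-\gamma U_r}1\{U\ge0\text{ on }[0,r]\}.
\]
By \eqref{kill} with $f=0$ and $\tau\in\{0,1\}$, the second moment of this is at most
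\[
C(1+z)e^{-\gamma z}\,e^{-d(2T-r)}\,\frac{T\min\{1,e^{r/2-z}\}}{(1+T-r)(1+r)^{3/2}},
\]
which gives the claim.
\end{proof}

Let $\mathcal E_z$ be the event that $X_s(x)\le z+\theta s+f(s)$ for all $s\le T$ and all $x$ in the cube. For the field $(X_T(v))_v$, on this event we have $\bar w_v=e^{-\beta z}w_v$ and $\bar\nu_v=e^{-\gamma z}\nu_v$.

\begin{lem}\label{barrier}
We have $\P(\mathcal E_z^c)\le C\Psi_T(z)$ for $z\ge0$. As $z\to\infty$, the probability that $X_s(x)>z+\gamma s$ for some $s\ge0$ and some $x$ in the cube is $o(ze^{-\gamma z})$.
\end{lem}

\begin{proof}
Take $\beta=\beta_0$. Let $A_T$ be the best constant in
\[
\Es\Big[\sum_{v\in V_j}e^{\beta(X_j(v)-m_j-z)}\Big]\le A_T\Psi_j(z),\qquad j\in[1,T],\ z\ge0.
\]
It is finite by a first moment bound. (Here and in Lemma \ref{moments}, the depth need not be a multiple of $\log2$.) Apply Lemma \ref{transfer} with the space-time blocks $[j-1,j]\times(v+[0,e^{-j})^d)$. For any fixed $C'$ and all $y\ge0$, we get
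\begin{equation}\label{slab}
\P\Big(\sup_{[j-1,j]\times[0,1)^d}X>m_j+y-C'\Big)\le CA_T\Psi_j(y).
\end{equation}

Put $y_j=\theta j+f(j)-m_j+1$. Concavity of the logarithm gives $\theta j-m_j\ge-1$. Considering the two branches of $f$, we find
\[
y_j\ge0,\qquad\gamma y_j\ge\tfrac{11}{10}\log(1+j\wedge(T-j))-C,\qquad y_j-\tfrac3{2\gamma}\log j\ge-\tfrac3{2\gamma}\log T.
\]
The last inequality implies $\Psi_j(z+y_j)\le(1+y_j)e^{-\gamma y_j}\Psi_T(z)$. Sum \eqref{slab}, with $y=z+y_j$, over $j\in\{1,\dots,\lfloor T\rfloor,T\}$. This gives $\P(\mathcal E_z^c)\le CA_T\Psi_T(z)$.

Splitting according to $\mathcal E_{z+\kappa}$ and using Lemma \ref{moments}, we obtain
\[
\Es[e^{-\beta z}W]\le(CA_Te^{-\kappa}+Ce^{\beta\kappa})\Psi_T(z).
\]
The same bound holds at all smaller depths above a fixed constant. So $A_T\le CA_Te^{-\kappa}+Ce^{\beta\kappa}$. A large fixed $\kappa$ gives $\sup_TA_T<\infty$, which proves the first claim.

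By \eqref{slab}, the probability in the second claim is at most
\[
Ce^{-\gamma z}\sum_{j\ge1}(1+z+\log j)\,j^{-3/2}\min\{1,e^{-z+j/2}\}=o(ze^{-\gamma z}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
In (d), first bound the sum by $\sqrt T\sum_v\exp((\gamma-T^{-1/2})(M(v)-\gamma T))$. By Lemma \ref{transfer}, it now suffices to prove (a)--(d) with $X_T(v)$ in place of $M(v)$.

For (a) and (b), split according to $\mathcal E_{z+\kappa}$, with $\kappa\le T/2$ in (b). Lemmas \ref{moments} and \ref{barrier} give the bounds
\[
C(e^{-\kappa}+e^{\beta\kappa}|D|)\Psi_T(z)\qquad\text{and}\qquad C(e^{-\kappa}+e^{2\beta\kappa}\pi_z(\Delta))\Psi_T(z).
\]
Optimize over $\kappa$.

For (c) and (d), split according to $\mathcal E_\kappa$, whose complement has probability at most $Ce^{-\kappa}$. On $\mathcal E_\kappa$, the two sums in (c) have means at most
\[
C(\kappa)e^{-dT}\sum g_v\qquad\text{and, for }\kappa\le T,\qquad C(\kappa)\left(\pi_0(\Delta1_{r\le T/2})+T^{-1/5}\right).
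\]
As in \eqref{pi}, $\pi_0(\Delta1_{r\le T/2})\le\omega(\|\Delta\|_1)$. In (d), the mean of the sum on $\mathcal E_\kappa$ is at most $\sqrt T\,\Q[e^{B_T/\sqrt T};B\ge0\text{ on }[0,T]]$, with $B_0=\kappa$. By the reflection principle this is at most $C(\kappa)$. Again optimize over $\kappa$.

For (e), let $1\le z\le T$. Let $N$ count the $v$ with $B(v)\ge0$ on $[0,T]$ and $B_T(v)\le1$. Tilting and reflection give $\E N\ge c\Psi_T(z)$. Lemma \ref{moments} gives $\E N^2\le C\Psi_T(z)$. So $\P(N\ge1)\ge c\Psi_T(z)$. Apply Lemma \ref{transfer} on $V_T$, with the roles of $X$ and $Y$ exchanged. For the field $Y$, we get
\[
\Es[e^{-2\beta_0z}W_{2\beta_0}]\ge c\Psi_T(z).
\]
On $\{M\le m_T+z-\kappa\}$ we have $e^{-2\beta_0z}W_{2\beta_0}\le e^{-\beta_0(z+\kappa)}W_{\beta_0}$. By (a),
\[
\P(M>m_T+z-\kappa)\ge(c-Ce^{-\kappa})\Psi_T(z).
\]
Fix a large $\kappa$ and use \eqref{psi1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
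The event in question is that $\xi_v>B_T(v)$ for some $v$. Let $\hat a$ denote the claimed asymptotic value of the ratio. Note that $e^{-\theta^2T/2}\sim e^{-dT}T^{3/2}$.

For the upper bound, put $\kappa=\log\ell$ and discard $\mathcal E_{z+\kappa}^c$, at a cost of $C\Psi_T(z)/\ell$. By tilting and Lemma \ref{bridge}, what remains has probability at most
\[
e^{-\theta^2T/2-\theta z}\sum_v\int_{-\kappa}^\infty e^{(\theta-\gamma)y}p_v(y)\frac{e^{-(z-y)^2/(2T)}}{\sqrt{2\pi T}}\left(1+\omega\left(\tfrac1{z+\kappa}+\tfrac1{y+\kappa}\right)\right)\frac{2(z+\kappa)(y+\kappa)}T\,dy.
\]
Since $z/T\to0$, the bound \eqref{dom} justifies dominated convergence. After division by $\Psi_T(z)$, the expression becomes
\[
\sqrt{\frac2\pi}\,e^{-dT}\sum_v\int_{-\kappa}^\infty\left(1+\omega\left(\tfrac1{y+\kappa}\right)\right)(y+\kappa)p_v(y)\,dy+o(1).
\]
By \eqref{dom} and the substitution $y=s\sqrt\ell$, this is at most $\hat a+\omega(1/\ell)+o(1)$.

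For the lower bound, let $I_v$ be the indicator that $B(v)\ge0$ on $[0,T]$ and $\xi_v>B_T(v)$. The same computation, with the exact bridge probability $1-e^{-2zy/T}$, gives $\sum_v\E I_v=(\hat a+o(1))\Psi_T(z)$. By \eqref{dom}, $p_v\le C/\ell$ and $\int_0^\infty yp_v(y)\,dy\le C$. Hence
\[
\E[I_v\mid\F_r]\le Ce^{-\theta^2(T-r)/2}\min\{\ell^{-1},(T-r)^{-3/2}\}\,\mathcal J_r.
\]
This is the bound \eqref{cond} with an extra factor $\min\{1,(1+T-r)^{3/2}/\ell\}$. For $u\ne v$, the variables $I_u$ and $I_v$ are conditionally independent given $\F_{r(u,v)}$. The proof of Lemma \ref{moments} therefore gives
\[
\sum_{u\ne v}\E I_uI_v\le C\Psi_T(z)\sum_{u,v}\pi_z(u,v)\min\left\{1,\frac{(1+T-r)^3}{\ell^2}\right\}\le\omega(1/z+1/\ell)\Psi_T(z).
\]
Bonferroni's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Put $\bar{\mathcal Z}=\sqrt{\pi/2}\sum_v\bar\nu_v\zeta_v$. By Lemma \ref{barrier}, it equals $e^{-\gamma z}\mathcal Z$ outside an event of probability $o(ze^{-\gamma z})$. By Lemma \ref{moments},
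\[
\E\bar{\mathcal Z}=\Big(e^{-dT}\sum_v\E\zeta_v+o(1)\Big)ze^{-\gamma z}.
\]
Since $\E\zeta_u\zeta_v\le A$, the same lemma gives
\[
\E\bar{\mathcal Z}^2\le CAze^{-\gamma z}\left(\pi_z(1_{r\le T/2})+T^{-2/5}\right)=o(ze^{-\gamma z}).
\]
Both claims follow from $x-x^2/2\le\phi(x)\le x$.
\end{proof}

\end{document}
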